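# A short proof of the classification of the smallest snarks with oddness 4 and cyclic connectivity 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goedgebeur, Máčajová and Škoviera proved that every snark of order 44 with cyclic connectivity 4 and oddness at least 4 is a 4-join of two cyclically 4-edge-connected snarks of order at most 36. Hence their list of 31 such snarks is complete. We give a short proof. One double count replaces their analysis of crossing cuts, their auxiliary computer search is not needed, and a direct colouring argument replaces the appeal to their decomposition theorem.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. A *colouring* is a proper 3-edge-colouring. A *snark* is a 2-edge-connected uncolourable cubic graph. The *oddness* of a bridgeless cubic graph is the least number of odd cycles in a 2-factor.

A connected cubic graph is *cyclically 4-edge-connected*, or *c4c*, if no set of fewer than four edges separates two cycles. Equivalently, every *nontrivial* cut, meaning one with at least two vertices on each side, has at least four edges. If moreover some four edges separate two cycles, the graph has *cyclic connectivity 4*.

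To form a *4-join* of two cubic graphs, we produce four dangling edges in each, by deleting two adjacent vertices or by severing two nonadjacent edges. We then join the dangling edges of one graph to those of the other, in any order.

Let 𝒪 be the class of snarks with cyclic connectivity 4 and oddness at least 4. Let ℳ be the set of c4c snarks of order 44 and oddness at least 4 that are 4-joins of two c4c snarks of order at most 36. Clearly ℳ ⊆ 𝒪.

### Previous results

Lukot'ka, Máčajová, Mazák and Škoviera [8] constructed a member of 𝒪 of order 44. Goedgebeur, Máčajová and Škoviera [6] showed that this order is minimum. In [7] they enumerated ℳ by computer, found 31 graphs, and proved the following as their main theorem.

**Theorem 1.** *The set ℳ is the complete set of snarks with cyclic connectivity 4 and oddness at least 4 on 44 vertices.*

The proof in [7] is the only one I know. It has three parts:

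1. the decomposition theorem of [6], which builds on [1] and [4];
2. a further computer search, through graphs built from two Petersen graphs and a snark of order 30;
3. a case analysis of crossing 3-edge-cuts in a subgraph of order 36, ending with a construction of disjoint paths.

Brinkmann and Van Overberghe [3] have since listed the c4c snarks of order 38. Allowing these as factors would ease the decomposition, but it would give a weaker theorem and require a new enumeration of 4-joins.

### What is new

We prove the following statement by hand, without quoting any of the three parts above.

**Theorem 2.** *Let G be a member of 𝒪 of minimum order n, and suppose that G has girth at least 5. Then G is a 4-join of two c4c snarks of order at most n − 8.*

Theorem 1 follows at once from Theorem 2 and this earlier result, which is also the starting point of [7].

**(A)** [6] *The minimum order of a member of 𝒪 is 44, and every member of that order has girth at least 5.*

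Statement (A) and the count |ℳ| = 31 remain computer-assisted, and we do not reprove them. The proof of Theorem 2 uses only two standard facts.

**(B)** (Steffen [9, Lemma 2.5 and Theorem 2.7]) *A bridgeless cubic graph has oddness at most 2 if and only if it can be made colourable by deleting at most two vertices.*

**(C)** (classical; see [2]) *The Petersen graph is the only snark of order at most 10, and the only c4c snark of order less than 18. Deleting two adjacent vertices makes it colourable.*

The main new step is Lemma 4, which treats three cuts at once instead of two. The count behind it is a form of the well-known three-set submodular inequality for edge cuts. Lemma 4(a) is due to Andersen, Fleischner and Jackson [1] and comes here as a by-product; see [5, Section 8] for related lemmas. Colouring types and Kempe switches are standard [4]. Steps 1 and 2 in Section 4 play the role of the decomposition theorem of [6]. The idea of closing the large side of a cut with two edges comes from [7].

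## 2. Pieces and their closures

Consider a graph F with four dangling edges e₁, …, e₄, attached at distinct vertices a₁, …, a₄ called *terminals*, in which every vertex has degree 3. Write |F| for its order. For X ⊆ V(F), let c(X) be the number of edges between X and V(F) ∖ X. Let d(X) be c(X) plus the number of terminals in X. We call F a *piece* if

$$d(X)\ge 4\quad\text{whenever } |X|\ge 2. \tag{1}$$

A piece has (3|F| − 4)/2 ≥ |F| non-dangling edges, so it has even order and contains a cycle. Also

$$c(X)\ge 2\quad\text{whenever }\emptyset\ne X\ne V(F). \tag{2}$$

Indeed, by complementing we may assume that X contains at most two terminals. Then c(X) ≥ 3 − 1 if |X| = 1, and c(X) ≥ 4 − 2 otherwise.

The 4-cycle is a piece. So is the Petersen graph with two nonadjacent edges severed: (1) is inherited from the Petersen graph for |X| ≤ 8, and is immediate for |X| = 9, 10.

A *pairing* is one of the partitions 12|34, 13|24, 14|23. Each pairing π = ij|kl gives two cubic graphs.

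- The *edge closure* joins eᵢ to eⱼ, and eₖ to eₗ.
- The *vertex closure* adds adjacent vertices u and v, and attaches eᵢ, eⱼ to u and eₖ, eₗ to v.

A graph obtained by joining the dangling edges of two pieces is therefore a 4-join of any closure of the first with any closure of the second.

Let λ(π) be the minimum of c(X) over all sets X that contain aᵢ, aⱼ and avoid aₖ, aₗ.

**Lemma 3.**

(a) *Joining two pieces, in any order of the dangling edges, gives a cubic graph with cyclic connectivity 4.*

(b) *If a piece F has λ(π) ≥ 3, its vertex closure at π is c4c.*

(c) *If a piece F has λ(π) ≥ 4, its edge closure at π is c4c.*

*Proof.* In each case, consider a nontrivial cut.

(a) If it splits both pieces, it has at least 2 + 2 edges by (2). Otherwise one side lies in a piece, and (1) applies. The four joining edges separate two cycles.

(b) If it does not separate u from v, then one side lies in F, and (1) applies. Otherwise it contains uv and splits F, which gives three edges by (2). If it contains some eᵢ, that is a fourth. If not, it separates the two pairs of π and has at least 1 + λ(π) edges.

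(c) Choose a side X with at most two terminals. If they form a pair of π, the cut has at least λ(π) edges. Otherwise it has d(X) ≥ 4 edges. ∎

**Lemma 4.** *Let K be a piece.*

(a) *Some vertex closure of K is c4c.*

(b) *If no edge closure of K is c4c, then there is a set Z ⊆ V(K) with 2 ≤ |Z| ≤ 6 and d(V(K) ∖ Z) ≤ 4.*

*Proof.* For each pairing ij|kl, choose a cut attaining λ(ij|kl). Call its sides $X_{ij}$ and $X_{kl}$, according to the terminals they contain. Let s be the sum of the three values of λ.

Every vertex lies on one side of each cut. The three corresponding index pairs either all contain some index or all avoid some index. So V(K) is partitioned into eight cells

$$T_i=X_{ij}\cap X_{ik}\cap X_{il},\qquad U_i=X_{jk}\cap X_{jl}\cap X_{kl},$$

where {i, j, k, l} = {1, 2, 3, 4}. Here aᵢ ∈ Tᵢ, while Uᵢ contains no terminal and may be empty. For i ≠ j, edges between cells lie in the following numbers of chosen cuts.

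| Ends of the edge | Tᵢ, Tⱼ | Uᵢ, Uⱼ | Tᵢ, Uⱼ | Tᵢ, Uᵢ |
|---|---|---|---|---|
| Number of cuts | 2 | 2 | 1 | 3 |

Let m be the number of edges of the second and fourth kinds. Double counting gives

$$s=\sum_i c(T_i)+2m\qquad\text{and}\qquad s\ge\sum_i c(U_i). \tag{3}$$

By (2) we have s ≥ 8. Thus some λ(π) ≥ 3, and Lemma 3(b) proves (a).

For (b), Lemma 3(c) gives λ(π) ≤ 3 for every π, so s ≤ 9. By (3), m = 0, and after renumbering

$$c(T_1)=c(T_2)=c(T_3)=2,\qquad c(T_4)\le 3.$$

For i ≤ 3 we have d(Tᵢ) = 3, so Tᵢ = {aᵢ} by (1). There are three possibilities.

- *U₄ is nonempty.* Since m = 0, all edges leaving U₄ end at a₁, a₂ or a₃. Let W consist of U₄ and those aᵢ that have two edges to U₄. Each of a₁, a₂, a₃ accounts for at most one edge counted by d(W), so d(W) ≤ 3. By (1), W is a single vertex w, which must be adjacent to each of a₁, a₂, a₃. Take Z = {w, a₁, a₂, a₃}. Then d(V(K) ∖ Z) = c(Z) + 1 ≤ 4.

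- *U₄ and another Uᵢ, say U₃, are empty.* Take Z = X₁₂ = T₁ ∪ T₂ ∪ U₃ ∪ U₄ = {a₁, a₂}. Since c(Z) ≤ 3, these two vertices are adjacent. Hence d(V(K) ∖ Z) = c(Z) + 2 ≤ 4.

- *Only U₄ is empty.* For i ≤ 3 we have c(Uᵢ) = d(Uᵢ) ≥ 3, and (3) forces equality. So U₁, U₂, U₃ are single vertices. Take Z = V(K) ∖ T₄. It has six vertices, and d(T₄) ≤ 4. ∎

## 3. Colourings with defects

Identify the colours 1, 2, 3 with the nonzero elements of ℤ₂ × ℤ₂. A *labelling* assigns an arbitrary colour to every edge, dangling edges included. A vertex is a *defect* if its three colours are not all distinct, or equivalently if their sum is nonzero. So a colouring is a labelling without defects.

Call a labelling *good* if it has at most two defects. By (B), a bridgeless cubic graph has oddness at most 2 exactly when it has a good labelling.

The *boundary* of a labelling of a piece is the list of colours on e₁, …, e₄. The labelling is *balanced* if these colours sum to zero. Summing over all vertices shows that a colouring is balanced, and that a labelling with exactly one defect is not.

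A balanced labelling has one of four *types*. It has *type 0* if its boundary is constant. It has *type π* if one pair of the pairing π has one colour and the other pair has another. The *types of a piece* are the types of its colourings. By permuting colours, every boundary of such a type extends to a colouring of the piece.

**Lemma 5.** *Suppose a good labelling of a piece has colour 1 or 2 on at least three dangling edges. Then there is a labelling with no new defects whose boundary arises by interchanging 1 and 2 on exactly two of these edges.*

*In particular, a balanced good labelling can be changed, without new defects, into a balanced labelling of another type.*

*Proof.* From each of three such dangling edges, follow the path coloured alternately 1 and 2 until it reaches a defect or another dangling edge. Either some path reaches a dangling edge, or two paths reach the same defect. In both cases we obtain a path with colours in {1, 2} joining two dangling edges. Interchange 1 and 2 along it.

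For the last assertion we may assume that the boundary is (1,1,1,1) or (1,1,2,2). Interchanging 1 and 2 in any two positions preserves balance and changes the type. ∎

## 4. Proof of Theorem 2

The graph G has no good labelling. By Lemma 3(a) and the minimality of n,

> (∗) every graph of order less than n obtained by joining two pieces has a good labelling.

A *fragment* is a side of a 4-edge-cut of G that has at least four vertices on each side. We regard the cut edges as its dangling edges. Fragments exist because G has cyclic connectivity 4.

Every fragment is a piece. Condition (1) holds because G is c4c. The terminals are distinct, since moving a vertex with two cut edges to the other side would give a smaller nontrivial cut.

Every fragment has at least 8 vertices, because G has girth at least 5. Indeed, a piece of order 4 contains a cycle of length at most 4. By (2), a piece of order 6 consists of two vertices joined by three paths with seven edges in all, so its three cycles have total length 14.

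Call a fragment *closable* if one of its closures is a c4c snark.

### Step 1

*An uncolourable fragment is closable and has at least 16 vertices. The complement of a colourable fragment is uncolourable.*

Every closure of an uncolourable fragment is uncolourable. By Lemma 4(a), some vertex closure is a c4c snark. By (C), this closure is not the Petersen graph, and so it has at least 18 vertices.

Now suppose that two complementary fragments have colourings. We can find two cut edges that are coloured alike in both colourings, or differently in both. If one colouring has type 0, take two edges coloured alike in the other. Otherwise take a pair from a pairing that is the type of neither colouring.

After permuting colours, the colourings agree on these two edges. Give all cut edges their colours from the first colouring. This is a good labelling of G, a contradiction.

### Step 2

*A colourable fragment F that cannot be partitioned into two fragments is closable.*

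Let K be the complement of F, and let e₁, …, e₄ be the cut edges. By Step 1, K is uncolourable. By Lemma 5, F has at least two types, so one of the following cases occurs.

**Case 1: the types of F are 0 and a single pairing, say π = 12|34.**

The vertex closure of F at π is uncolourable, since e₁ and e₂ agree in every colouring of F. By Lemma 3(b), it suffices to show that F has λ(π) ≥ 3.

Suppose not. Then F splits into sets X and Y, each containing one pair of terminals of π, with d(X) = d(Y) = 4. These sets have even order and are not both fragments. So we may assume that Y consists of two adjacent terminals a₁, a₂ and that X is a fragment. For i = 1, 2, let fᵢ be the edge from aᵢ to X.

Delete a₁ and a₂ from G and reconnect crosswise, joining e₁ to f₂ and e₂ to f₁. The result is a join of the pieces K and X, so it has a good labelling by (∗). Let (x, y, p, q) be the colours of e₁, …, e₄.

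- If x ≠ y, restore a₁ and a₂ and give the edge a₁a₂ the third colour. Neither vertex is a defect.
- If x = y, keep the labelling of K, colour F with boundary (x, x, p, p), and then reset e₄ to q. If p = q, there is no defect in F. If p ≠ q, there is one. But in that case the labelling of X was unbalanced, so X already contained a defect.

Either way G has a good labelling, a contradiction.

**Case 2: F has every nonzero type, except possibly one, say π = 12|34.**

We first show that *every labelling of K has at least two defects*. Since K is uncolourable, it suffices to exclude labellings with exactly one defect.

Such a labelling can repeat a boundary colour only within a pair of π. Indeed, suppose that eᵢ and eⱼ have colour x, where {i, j} is not a pair of π. The labelling is unbalanced, so the other two cut edges have distinct colours, and one of them has a colour y ≠ x. Now F has a colouring with x on eᵢ, eⱼ and y on the other two cut edges. It agrees with the labelling of K on three cut edges, which gives a good labelling of G, a contradiction.

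Some colour must repeat, so up to symmetry the boundary is (1,1,2,3). Lemma 5 changes it to (2,2,2,3), (2,1,1,3) or (1,2,1,3), still with one defect. In each of these, e₃ has the colour of e₁ or e₂, which we have just excluded. This proves the claim.

Now let R be any piece with |R| < |F|, and join it to K. By (∗) the result has a good labelling, and by the claim all its defects lie in K. Therefore

> (∗∗) some colouring of R has the same type as some balanced good labelling of K.

On the other hand, no balanced good labelling of K has a type of F, since it would extend to a good labelling of G. We apply (∗∗) twice.

First take R to be the 4-cycle. Then K has a balanced good labelling, and by Lemma 5 it has two of different types. So F misses two types, which must be 0 and π. Hence the edge closure of F at π is uncolourable, and by (2) it is a snark.

Next suppose |F| > 10. Take R to be the Petersen graph with two nonadjacent edges severed, numbered so that the halves of each severed edge form a pair of π. The Petersen graph is uncolourable, so R has neither type 0 nor type π. Thus every type of R is a type of F, contradicting (∗∗).

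So |F| ≤ 10. By (C), the edge closure of F at π is the Petersen graph, and F is closable.

### Step 3: choosing the cut

It is enough to find complementary closable fragments with at least 10 vertices each. Their closures then have order at most (n − 10) + 2 = n − 8. If all fragments are uncolourable, any complementary pair will do, by Step 1.

Otherwise let F be a smallest colourable fragment, and let K be its complement. A fragment contained in F is colourable, so F contains no smaller fragment. By Step 2, F is closable. By Step 1, K is uncolourable and closable, and |K| ≥ 16. Thus we are done unless |F| = 8.

Assume |F| = 8. The closures of F have order at most 10 ≤ n − 8. If K has a c4c edge closure, that closure is a snark of order n − 8, and the theorem holds.

If not, take Z from Lemma 4(b) and move it across the cut. The set F′ = V(F) ∪ Z has between 10 and 14 vertices, its complement has at least 10, and at most four edges join them. So F′ is a fragment.

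Since F′ has fewer than 16 vertices, it is colourable by Step 1, and it cannot be partitioned into two fragments. Hence F′ is closable by Step 2, and its complement is closable by Step 1. This is the required pair of fragments. ∎

By (A), Theorem 2 applies to every member of 𝒪 of order 44, with n − 8 = 36. Every such graph therefore lies in ℳ, which proves Theorem 1. ∎
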